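\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\usepackage{hyperref}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\oX}{\overline{\mathcal{X}}}
\newcommand{\oL}{\overline{\mathcal{L}}}
\newcommand{\Dtc}{\Delta_{\mathrm{tc}}}
\newcommand{\oD}{\overline{\Delta}_{\mathrm{tc}}}
\newcommand{\Dz}{\Delta_{\mathrm{tc},0}}
\newcommand{\mnorm}[1]{\lVert#1\rVert_{\rm m}}
\DeclareMathOperator{\Fut}{Fut}
\DeclareMathOperator{\lct}{lct}
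\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Optimal destabilization via relative $S$-invariants]{Optimal destabilization of log Fano pairs via relative $S$-invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Blum, Liu, and Zhou on optimal destabilizations of a log Fano pair that is not uniformly K-stable: they correspond to divisors computing the stability threshold, they are special, and they preserve the threshold. The proof rests on two elementary identities for the expected vanishing order of a valuation on the total space of a test configuration. No test configuration is ever modified. In particular, the argument uses neither the process of Li and Xu, nor twisted K-stability, nor normalized volumes.
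\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In many moduli problems, an unstable object has a worst degeneration. Kempf's one-parameter subgroup \cite{Kem78} plays this role in Geometric Invariant Theory, and the Harder--Narasimhan filtration plays it for vector bundles. For a Fano variety there are two ways to say what ``worst'' should mean. One can minimize the ratio $A/S$ among divisorial valuations, which leads to the stability threshold $\delta$ of \cite{FO18,BJ20}. One can also minimize, among test configurations, the generalized Futaki invariant divided by the minimum norm of \cite{Der16,BHJ17}.

Blum, Liu, and Zhou proved that the two problems are equivalent. The purpose of this paper is to give a simpler proof of their theorem.

\begin{thm}[{\cite[Theorem 1.1]{BLZ22}}]\label{thm:main}
A log Fano pair $(X,\Delta)$ fails to be uniformly K-stable exactly when $\delta(X,\Delta)\leq 1$. Suppose this is the case. Then
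\begin{equation}\label{eq:main}
\inf_{(\cX,\Dtc;\cL)}\frac{\Fut(\cX,\Dtc;\cL)}{\mnorm{\cX,\Dtc;\cL}}=\delta(X,\Delta)-1,
\end{equation}
the infimum being taken over the normal non-trivial test configurations of $(X,\Delta)$, and the following statements hold.
\begin{enumerate}
\item Every prime divisor over $X$ that computes $\delta(X,\Delta)$ is dreamy. The test configuration it induces is non-trivial, special, and a minimizer in \eqref{eq:main}.
\item Every minimizer in \eqref{eq:main} is special, and its central fiber induces a prime divisor over $X$ that computes $\delta(X,\Delta)$.
\item Every minimizer in \eqref{eq:main} satisfies $\delta(\cX_0,\Dz)=\delta(X,\Delta)\in\bQ$.
\end{enumerate}
\end{thm}

Our approach is to keep the test configuration fixed and to study valuations on its total space. Let $w$ be a $\bG_m$-invariant divisorial valuation on $\cX$ with $w(\cX_0)=1$; we call such valuations \emph{vertical}. Its \emph{relative $S$-invariant} $S_\cX(w)$ is the expected vanishing order along $w$ of a basis of eigensections (Definition \ref{def:relS}). It is non-negative, and it vanishes only if the center of $w$ is the whole central fiber.

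Write $\delta=\delta(X,\Delta)$, $A=A_{X,\Delta}$, and $S=S_{X,\Delta}$. The first identity expresses the failure of a test configuration to be optimal as a sum of non-negative terms.

\begin{thm}\label{thm:intro-fut}
Let $(\cX,\Dtc;\cL)$ be a normal test configuration of a log Fano pair $(X,\Delta)$, with central fiber $\cX_0=\sum_E b_EE$. Put $w_E=b_E^{-1}\ord_E$ and $v_E=w_E|_{K(X)}$, and let $c_E=b_E(E\cdot\cL^n)/(\cX_0\cdot\cL^n)$, where $n=\dim X$. Then
\begin{multline*}
\Fut(\cX,\Dtc;\cL)-(\delta-1)\mnorm{\cX,\Dtc;\cL}\\
=\sum_E c_E\Big(\big(A(v_E)-\delta S(v_E)\big)+\delta S_\cX(w_E)+\big(1-b_E^{-1}\big)\Big).
\end{multline*}
\end{thm}

Thus the left-hand side is non-negative. When it vanishes, the three terms say in turn that $A(v_E)=\delta S(v_E)$, that $\cX_0$ is irreducible, and that $\cX_0$ is reduced. The second identity then controls the singularities of $\cX$.

\begin{thm}\label{thm:intro-disc}
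Assume further that $\cX_0$ is integral, and let $v_0$ be the restriction of $\ord_{\cX_0}$ to $K(X)$. For every vertical valuation $w$, with restriction $v$ to $K(X)$, we have
\[
A_{\cX,\Dtc+\cX_0}(w)-\big(A(v)-A(v_0)\big)=S_\cX(w)-\big(S(v)-S(v_0)\big)\geq 0.
\]
In particular, if $\delta\leq1$ and $v_0$ computes $\delta$, then
\begin{equation}\label{eq:key}
A_{\cX,\Dtc+\cX_0}(w)\geq\delta\, S_\cX(w).
\end{equation}
\end{thm}

Inequality \eqref{eq:key} accounts for both of the hard assertions in Theorem \ref{thm:main}. Its right-hand side is positive for $w\neq\ord_{\cX_0}$, so the test configuration is special. By adjunction, it also gives $\delta(\cX_0,\Dz)\geq\delta$. Apart from resolution of singularities and inversion of adjunction, the substantial results that we quote are the convergence theorem underlying the definition of $\delta$ \cite{BJ20} and the usual finite generation criterion from \cite{BCHM10}. The latter is applied once, on $X$ itself. All of these are also needed in \cite{BLZ22}.

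\begin{rem}
We compare the argument with earlier work and record what is borrowed.
\begin{enumerate}
\item The proof in \cite{BLZ22} extends the process of Li and Xu \cite{LX14}, with its semistable reductions and successive minimal model programs, to twisted K-stability. It also uses the semicontinuity of $\delta$ and the existence of K-semistable boundaries from \cite{BL22}. For statement (3), it composes two degenerations as in \cite{LWX21}, and it obtains the required equivariance from a twisted normalized volume on the cone. None of these results is used here.

\item Several steps have since received other proofs. Special divisors can be recognized through special complements \cite{LXZ22}, and the equivariance follows from \cite{Zhu21}; see \cite{Xu25} for a systematic account of the theory. We do not need these results either.

\item The inequality ``$\geq$'' in \eqref{eq:main} follows, without the minimal model program, from the non-Archimedean pluripotential theory of Boucksom and Jonsson \cite{BoJ23}. Theorem \ref{thm:intro-fut} is an elementary form of their comparison between entropy and energy, in which the error term is kept. It starts from the entropy formula for the Futaki invariant in \cite{BHJ17}, and for integral $\cX_0$ it reduces to the formula of Fujita and Li \cite{Fuj19,Li17}.

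\item The closest work in method is that of Blum, Liu, Xu, and Zhuang \cite{BLXZ25} on the properness of K-moduli. They define a relative $S$-invariant for families with reduced fibers over a DVR, compute the threshold of the special fiber from it by adjunction, and compare two models through differences of the invariants $A$ and $S$. Our $S_\cX$ is an equivariant version of their invariant that allows non-reduced fibers, and Section \ref{ss:central} follows their adjunction argument. The simplification comes from the $\bG_m$-action, which yields a closed formula for $S_\cX$ (Lemma \ref{lem:formula}).

\item Bases compatible with two filtrations are a tool of Abban and Zhuang \cite{AZ22}. Lemma \ref{lem:dreamy} combines the dreaminess arguments of \cite{BLZ22} with the way this tool is used in \cite{LXZ22}. Degenerating bases to invariant ones, as we do with Lemma \ref{lem:degenerate}, is also a known idea; compare \cite[Section 7]{BJ20} and \cite{Gol20}.
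\end{enumerate}
\end{rem}

Section \ref{sec:prelim} fixes notation and states the results that we quote. In Section \ref{sec:relS} we introduce the relative $S$-invariant and prove Theorems \ref{thm:intro-fut} and \ref{thm:intro-disc}. Theorem \ref{thm:main} is deduced in Section \ref{sec:optimal}.

\section{Notation and preliminaries}\label{sec:prelim}

The ground field $k$ is algebraically closed of characteristic zero, and singularities of pairs are as in \cite{KM98}. We fix a log Fano pair $(X,\Delta)$ of dimension $n\geq 1$. Thus $X$ is projective, $\Delta$ is an effective $\bQ$-divisor, $(X,\Delta)$ is klt, and $L:=-K_X-\Delta$ is ample. Put
\[
V:=(L^n),\qquad R_m:=H^0(X,mL),\qquad N_m:=\dim R_m.
\]
The index $m$ always runs through the multiples of a sufficiently divisible integer $r$, chosen so that $rL$ is Cartier and very ample.

\subsection{Valuations and stability thresholds}

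\subsubsection{Filtrations}
Filtrations $(\cF^\lambda)_{\lambda\in\bR}$ of a finite-dimensional vector space are decreasing, left continuous, exhaustive, and separated. We set $\ord_\cF(s):=\max\{\lambda\mid s\in\cF^\lambda\}$. A basis $(s_j)$ is \emph{compatible} with $\cF$ if each $\cF^\lambda$ is spanned by a subset of it. Compatible bases maximize $\sum_j\ord_\cF(s_j)$. By linear algebra, \emph{any two filtrations have a common compatible basis} \cite[Lemma 3.1]{AZ22}.

A \emph{filtration of the section ring} $\bigoplus_m R_m$ consists of filtrations of all the $R_m$ such that $\cF^0R_m=R_m$ and $\cF^\lambda R_m\cdot\cF^{\lambda'}R_{m'}\subset\cF^{\lambda+\lambda'}R_{m+m'}$. It is \emph{linearly bounded} if $\cF^{Cm}R_m=0$ for some $C$ and all $m>0$. We put
\[
S_m(\cF):=\max_{(s_j)}\frac1{mN_m}\sum_j\ord_\cF(s_j),
\]
where $(s_j)$ runs through the bases of $R_m$.

\subsubsection{Stability threshold}
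A \emph{divisorial valuation} has the form $v=c\ord_F$, with $c\in\bQ_{>0}$ and $F$ a prime divisor on a normal birational model $\mu:Y\to X$. We write $A(v)=A_{X,\Delta}(v)$ for its log discrepancy. The subspaces $\cF_v^\lambda R_m:=\{s\mid v(s)\geq\lambda\}$ form a linearly bounded filtration. We set
\[
S_m(v):=S_m(\cF_v),\qquad S(v):=\frac cV\int_0^\infty\vol(\mu^*L-xF)\,dx,
\]
and write $A(F)$, $S_m(F)$, $S(F)$ when $c=1$. On the trivial valuation, all three invariants are zero by convention. The \emph{stability threshold} is
\[
\delta=\delta(X,\Delta):=\inf_F\frac{A(F)}{S(F)},
\]
and a divisorial valuation $v$ \emph{computes} it if $A(v)=\delta S(v)$.

An \emph{$m$-basis type divisor} is a divisor $D=\frac1{mN_m}\sum_j\{s_j=0\}$, where $(s_j)$ is a basis of $R_m$. Let $\delta_m=\delta_m(X,\Delta)$ be the infimum of $\lct(X,\Delta;D)$ over all such $D$. Log canonical thresholds take finitely many values in a bounded family, and each is computed by a divisor. Hence
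\begin{equation}\label{eq:deltam}
\delta_m=\min_F\frac{A(F)}{S_m(F)}.
\end{equation}

\begin{thm}[\cite{BJ20}]\label{thm:BJ}
Let $(X,\Delta)$ be a log Fano pair.
\begin{enumerate}
\item For every linearly bounded filtration $\cF$ of the section ring, $S(\cF):=\lim_m S_m(\cF)$ exists. For a divisorial valuation $v$, we have $S(\cF_v)=S(v)$.
\item Given $\varepsilon>0$, there is $m_0$ such that $S_m(\cF)\leq(1+\varepsilon)S(\cF)$ for all $m\geq m_0$ and all linearly bounded $\cF$.
\item $\lim_m\delta_m=\delta>0$.
\end{enumerate}
\end{thm}

Statement (2) is \cite[Corollary 2.10]{BJ20}; see also \cite[Theorem 3.33]{Xu25}.

\subsubsection{Dreamy divisors}
A prime divisor $F$ over $X$ is \emph{dreamy} \cite{Fuj19} if the algebra
\begin{equation}\label{eq:rees}
\bigoplus_{m\in r\bN}\ \bigoplus_{p\in\bZ}t^{-p}\,\cF^p_{\ord_F}R_m
\end{equation}
is finitely generated. We use the standard criterion for this.

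\begin{thm}[\cite{BCHM10}]\label{thm:BCHM}
If $\Gamma\geq0$ is a $\bQ$-divisor such that $(X,\Delta+\Gamma)$ is log Fano and $A_{X,\Delta+\Gamma}(F)<1$, then $F$ is dreamy.
\end{thm}

Indeed, \cite[Corollary 1.4.3]{BCHM10} gives a projective $\bQ$-factorial model $Y\to X$ that contains $F$ and has no other exceptional divisor. The crepant pullback of $(X,\Delta+\Gamma)$ shows that $Y$ is of Fano type, so $Y$ is a Mori dream space by \cite[Corollary 1.3.2]{BCHM10}.

\subsection{Test configurations}

\subsubsection{Definitions}
A \emph{normal test configuration} $(\cX,\Dtc;\cL)$ of $(X,\Delta)$ consists of a normal variety $\cX$ with a $\bG_m$-action, an equivariant flat projective morphism $\cX\to\bA^1$, a linearized ample $\bQ$-line bundle $\cL$, and an equivariant identification of $(\cX,\cL)$ with $(X,L)\times\bG_m$ over $\bA^1\setminus0$. The divisor $\Dtc$ is the closure of $\Delta\times\bG_m$, and $t$ denotes the coordinate on $\bA^1$. We have scaled $\cL$ so that it extends $L$ rather than a multiple of $L$; the invariants in \eqref{eq:main} are normalized in \cite{BLZ22} so that this makes no difference. We often write just $\cX$ for the test configuration.

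It is \emph{trivial} if $(\cX,\Dtc)$ is equivariantly isomorphic to $(X,\Delta)\times\bA^1$, with the trivial action on $X$. It is \emph{special} if $\cL\sim_\bQ-K_\cX-\Dtc$ and $(\cX,\Dtc+\cX_0)$ is plt. In the latter case $(\cX_0,\Dz)$ is a log Fano pair with $\cL_0:=\cL|_{\cX_0}\sim_\bQ-K_{\cX_0}-\Dz$. Moreover, let $\Gamma\geq 0$ be a $\bQ$-Cartier $\bQ$-divisor not containing $\cX_0$. Adjunction and its inversion \cite[Theorem 5.50]{KM98} say that
\begin{equation}\label{eq:adj}
(\cX,\Dtc+\Gamma+\cX_0)\text{ is plt near }\cX_0\iff(\cX_0,\Dz+\Gamma|_{\cX_0})\text{ is klt}.
\end{equation}

\subsubsection{Invariants}
Let $(\oX,\oD;\oL)\to\bP^1$ be the compactification that is trivial over $\bP^1\setminus0$. Let $\cY$ be the normalized graph of $X\times\bP^1\dashrightarrow\oX$, with projections $\rho:\cY\to X\times\bP^1$ and $\tau:\cY\to\oX$. We represent $\oL$ by the $\bQ$-Cartier $\bQ$-divisor for which
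\begin{equation}\label{eq:B}
\tau^*\oL=\rho^*(L\times\bP^1)+B,\qquad\Supp B\subset\cY_0.
\end{equation}
With $e:=(\oL^{n+1})/((n+1)V)$, the \emph{generalized Futaki invariant} and the \emph{minimum norm} are
\begin{equation}\label{eq:defs}
\Fut(\cX):=ne+V^{-1}\big(K_{\oX/\bP^1}+\oD\big)\cdot\oL^n,\qquad
\mnorm{\cX}:=e-V^{-1}B\cdot(\tau^*\oL)^n.
\end{equation}
Both are rational numbers. The norm is positive if $\cX$ is non-trivial, and zero otherwise \cite{Der16,BHJ17}.

\subsubsection{Vertical valuations}
A \emph{vertical valuation} is a valuation $w=\ord_G/\ord_G(t)$ of $K(\cX)=K(X)(t)$, where $G$ is a component of the central fiber of a normal equivariant projective birational model $\cZ\to\cX$. Its restriction $v$ to $K(X)$ is divisorial or trivial, and
\begin{equation}\label{eq:gauss}
A_{X\times\bA^1,\,\Delta\times\bA^1+X\times0}(w)=A(v);
\end{equation}
see \cite[Section 4]{BHJ17}. (If $v=c\ord_F$, then $w$ is monomial with weights $(c,1)$ along $F\times\bA^1$ and $\{t=0\}$.)

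Write $\cX_0=\sum_Eb_EE$. Each component gives a vertical valuation $w_E=b_E^{-1}\ord_E$, with restriction $v_E$. The numbers $c_E:=V^{-1}b_E(E\cdot\oL^n)$ are positive and add up to $1$. When $\cX_0$ is integral, we write $w_0$ and $v_0$ instead of $w_E$ and $v_E$.

The next construction is due to Fujita \cite{Fuj19}.

\begin{lem}\label{lem:rees}
A dreamy divisor $F$ over $X$ induces a normal non-trivial test configuration $\cX_F$ with integral central fiber and $v_0=\ord_F$.
\end{lem}

\begin{proof}
Let $\cX_F$ be the $\Proj$ over $k[t]$ of the algebra \eqref{eq:rees}, with the $\bG_m$-action given by the grading by $p$. The quotient of this algebra by $t$ is the associated graded ring of a valuation, hence a domain. So the central fiber is integral, and $\cX_F$ is normal by \cite[Proposition 2.6]{BHJ17}. For $0\neq s\in R_m$, the element $t^{-\ord_F(s)}s$ is not divisible by $t$. Therefore $w_0(s/s')=\ord_F(s)-\ord_F(s')$ for all non-zero $s,s'\in R_m$. This shows that $v_0=\ord_F$, and in particular that $\cX_F$ is non-trivial.
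\end{proof}

\section{Relative $S$-invariants of test configurations}\label{sec:relS}

In this section $\cX$ is a normal test configuration of $(X,\Delta)$. We take $r$ so divisible that, for all positive multiples $m$ of $r$, the divisor $m\oL$ is Cartier and has no higher direct images on $\bP^1$.

\subsection{Definition and basic properties}

The module $\cR_m:=H^0(\cX,m\cL)$ is a graded $k[t]$-submodule of $R_m[t^{\pm1}]$. Hence
\[
\cR_m=\bigoplus_{\lambda\in\bZ}t^{-\lambda}\cF_\cX^\lambda R_m
\qquad\text{and}\qquad
H^0(\cX_0,m\cL_0)=\cR_m/t\cR_m=\bigoplus_{\lambda\in\bZ}\cF_\cX^\lambda R_m/\cF_\cX^{\lambda+1}R_m
\]
for a filtration $\cF_\cX$ of $R_m$ with integral jumps. An \emph{eigensection} is an element of $\cR_m$ of the form $t^{-\lambda}s$ with $s\in R_m$. An \emph{eigenbasis} is a family of eigensections $\sigma_j=t^{-\lambda_j}s_j$ that restricts to a basis of $H^0(\cX_0,m\cL_0)$. Equivalently, $(s_j)$ is a basis of $R_m$ compatible with $\cF_\cX$ and $\lambda_j=\ord_{\cF_\cX}(s_j)$. An eigenbasis is a $k[t]$-basis of $\cR_m$, and $\sum_j\lambda_j$ does not depend on its choice.

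\begin{defn}\label{def:relS}
For a vertical valuation $w$, let
\[
S_{\cX,m}(w):=\max_{(\sigma_j)}\frac1{mN_m}\sum_jw(\sigma_j),
\]
where $(\sigma_j)$ runs through the eigenbases of $\cR_m$, and $w(\sigma_j)\geq0$ is the vanishing order of $\sigma_j$ as a section of $m\cL$. The \emph{relative $S$-invariant} of $w$ is $S_\cX(w):=\lim_m S_{\cX,m}(w)\geq0$.
\end{defn}

\begin{lem}\label{lem:formula}
The maximum and the limit exist. If $v=w|_{K(X)}$, then
\begin{equation}\label{eq:formula}
S_\cX(w)=S(v)+w(B)-e.
\end{equation}
\end{lem}

\begin{proof}
For $0\neq s\in R_m$ and $\lambda\in\bZ$, view $t^{-\lambda}s$ as a rational section of $m\cL$. By \eqref{eq:B},
\begin{equation}\label{eq:order}
w(t^{-\lambda}s)=v(s)+m\,w(B)-\lambda.
\end{equation}
Since $R_m$ has a basis compatible with both $\cF_\cX$ and $\cF_v$, it follows that
\[
S_{\cX,m}(w)=S_m(v)+w(B)-\frac1{mN_m}\sum_j\lambda_j.
\]
An eigenbasis identifies the direct image of $m\oL$ on $\bP^1$ with $\bigoplus_j\cO_{\bP^1}(\lambda_j)$. Thus $\sum_j\lambda_j=\chi(\oX,m\oL)-N_m$, and asymptotic Riemann--Roch gives $\frac1{mN_m}\sum_j\lambda_j\to e$.
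\end{proof}

\begin{lem}\label{lem:positive}
We have $S_\cX(w)>0$, unless $\cX_0$ has a single component $E$ and $w=w_E$. If $\cX_0$ is integral, then $S_\cX(w_0)=0$.
\end{lem}

\begin{proof}
The last assertion holds because no member of an eigenbasis restricts to zero on $\cX_0$.

For the first, let $Z\subset\cX_0$ be the closure of the center of $w$. It is $\bG_m$-invariant. Outside the excluded case, some component $E$ of $\cX_0$ is not contained in $Z$. Take $a$ such that $\cI_Z\otimes\cO_\cX(a\cL)$ is globally generated. Its space of sections is spanned by eigensections, so some eigensection $g\in\cR_a$ satisfies $w(g)>0$ and $g|_E\neq0$.

Let $m$ be a large multiple of $a$. By Serre vanishing, there are eigensections $f_1,\dots,f_q\in\cR_m$ that restrict to a basis of $H^0(E,m\cL|_E)$. The eigensections $g^{m/a}f_i\in\cR_{2m}$ are linearly independent on $E$, and hence on $\cX_0$. They are therefore part of an eigenbasis, and
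\[
S_{\cX,2m}(w)\geq\frac{q\cdot\frac ma\,w(g)}{2mN_{2m}}\xrightarrow{\ m\to\infty\ }\frac{(E\cdot\oL^n)\,w(g)}{2^{n+1}aV}>0.\qedhere
\]
\end{proof}

\subsection{The generalized Futaki invariant}

By \eqref{eq:gauss}, a component $E$ of $\cX_0$ has discrepancy $b_E(A(v_E)+1)-1$ with respect to $(X\times\bP^1,\Delta\times\bP^1)$. Write out the corresponding formula for $K_{\cY/\bP^1}$, add \eqref{eq:B}, and push forward by $\tau$. With compatible choices of canonical divisors, the result is
\begin{equation}\label{eq:canonical}
K_{\oX/\bP^1}+\oD+\oL=\sum_Eb_E\big(A(v_E)+w_E(B)+1-b_E^{-1}\big)E.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:intro-fut}]
The projection formula gives $\mnorm{\cX}=e-\sum_Ec_Ew_E(B)$. Intersecting \eqref{eq:canonical} with $V^{-1}\oL^n$ gives $\Fut(\cX)+e$ on the left. Hence
\begin{equation}\label{eq:entropy}
\Fut(\cX)+\mnorm{\cX}=\sum_Ec_E\big(A(v_E)+1-b_E^{-1}\big).
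\end{equation}
On the other hand, \eqref{eq:formula} and $\sum_Ec_E=1$ show that
\begin{equation}\label{eq:norm}
\mnorm{\cX}=\sum_Ec_E\big(e-w_E(B)\big)=\sum_Ec_E\big(S(v_E)-S_\cX(w_E)\big).
\end{equation}
Now subtract $\delta$ times \eqref{eq:norm} from \eqref{eq:entropy}.
\end{proof}

If $\cX_0$ is integral, then $S_\cX(w_0)=0$, and the last two equations become the familiar
\begin{equation}\label{eq:integral}
\mnorm{\cX}=S(v_0),\qquad\Fut(\cX)=A(v_0)-S(v_0).
\end{equation}

\begin{cor}\label{cor:lower}
Every normal test configuration satisfies $\Fut(\cX)\geq(\delta-1)\mnorm{\cX}$. If $\cX$ is non-trivial, then equality holds if and only if $\cX_0$ is integral and $v_0$ is a divisorial valuation computing $\delta$.
\end{cor}

\begin{proof}
All terms on the right-hand side of Theorem \ref{thm:intro-fut} are non-negative. Suppose that they vanish. Since $\delta>0$, Lemma \ref{lem:positive} shows that $\cX_0$ has only one component $E$. We also have $b_E=1$, so the Cartier divisor $\cX_0$ on the normal variety $\cX$ is integral. Finally $A(v_0)=\delta S(v_0)$, and $v_0$ is non-trivial because $S(v_0)=\mnorm{\cX}>0$. The converse follows from \eqref{eq:integral}.
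\end{proof}

\subsection{Log discrepancies on the total space}

\begin{proof}[Proof of Theorem \ref{thm:intro-disc}]
Since $\cX_0$ is integral, \eqref{eq:canonical} reads
\begin{equation}\label{eq:anticanonical}
K_{\oX/\bP^1}+\oD+\oL=\big(A(v_0)+w_0(B)\big)\cX_0.
\end{equation}
In particular, $K_\cX+\Dtc$ is $\bQ$-Cartier. Pulling back to $\cY$ and using \eqref{eq:B}, we get
\[
\tau^*\big(K_{\oX}+\oD+\cX_0\big)=\rho^*\big(K_{X\times\bP^1}+\Delta\times\bP^1+X\times0\big)-B+\big(A(v_0)+w_0(B)\big)\cY_0.
\]
Set $h(w):=w(B)-w_0(B)$. By \eqref{eq:gauss}, it follows that
\[
A_{\cX,\Dtc+\cX_0}(w)=A(v)-A(v_0)+h(w).
\]
Applying \eqref{eq:formula} to $w$ and to $w_0$, and recalling that $S_\cX(w_0)=0$, we also have
\[
S_\cX(w)=S(v)-S(v_0)+h(w).
\]

To see that $h(w)\geq0$, choose $s\in R_m$ with $v(s)=0$, and let $\sigma:=t^{-mw_0(B)}s$. By \eqref{eq:order}, $w_0(\sigma)=v_0(s)\geq0$. So $\sigma$ has no poles on the normal variety $\cX$, and $m\,h(w)=w(\sigma)\geq0$.

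Finally, if $A(v_0)=\delta S(v_0)$ and $\delta\leq1$, then
\[
A_{\cX,\Dtc+\cX_0}(w)-\delta S_\cX(w)=\big(A(v)-\delta S(v)\big)+(1-\delta)h(w)\geq0.\qedhere
\]
\end{proof}

\begin{cor}\label{cor:special}
If $\delta\leq1$, $\cX_0$ is integral, and $v_0$ computes $\delta$, then $\cX$ is special.
\end{cor}

\begin{proof}
By \eqref{eq:anticanonical}, $\cL\sim_\bQ-K_\cX-\Dtc$. Take an equivariant log resolution $\cZ$ of $(\cX,\Dtc+\cX_0)$. To prove that this pair is plt, it is enough to show that each prime divisor $G\subset\cZ$ other than the strict transform of $\cX_0$ has positive log discrepancy \cite[Corollary 2.31]{KM98}. If $G\not\subset\cZ_0$, this holds because $(X,\Delta)\times\bG_m$ is klt. If $G\subset\cZ_0$, then $G$ defines a vertical valuation $w\neq w_0$, and $A_{\cX,\Dtc+\cX_0}(w)\geq\delta S_\cX(w)>0$ by \eqref{eq:key} and Lemma \ref{lem:positive}.
\end{proof}

\section{Optimal destabilizations}\label{sec:optimal}

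\subsection{Dreamy divisors}

One lemma supplies both the approximation needed for \eqref{eq:main} and the finite generation in Theorem \ref{thm:main} (1).

\begin{lem}\label{lem:dreamy}
Assume $\delta\leq1$. For all sufficiently large $m\in2r\bN$, every prime divisor $F$ over $X$ with $A(F)-\delta_mS_m(F)<1$ is dreamy.
\end{lem}

\begin{proof}
The numbers $\varepsilon_m:=N_{m/2}/(2N_m)$ tend to $2^{-n-1}$, so $\delta_m(1-\varepsilon_m)<1$ for $m\gg0$. Fix such an $m$, and let $F$ be as in the statement. Choose $g\in R_{m/2}$ with $\ord_F(g)=0$. Take a basis of $R_m$ compatible with both $\cF_{\ord_F}$ and the subspace $gR_{m/2}$, and let $D$ be its basis type divisor. Since $N_{m/2}$ members of the basis are divisible by $g$, the divisor
\[
D':=D-\frac{N_{m/2}}{mN_m}\{g=0\}\ \sim_\bQ\ (1-\varepsilon_m)L
\]
satisfies $0\leq D'\leq D$. Moreover $\ord_F(D')=S_m(F)$. For a rational number $c$ slightly smaller than $\delta_m$, the pair $(X,\Delta+cD')$ is thus log Fano, and $F$ has log discrepancy $A(F)-cS_m(F)<1$ with respect to it. We conclude by Theorem \ref{thm:BCHM}.
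\end{proof}

\begin{cor}\label{cor:dreamy}
Assume $\delta\leq1$. Then $\delta$ is the infimum of $A(F)/S(F)$ over dreamy divisors $F$, and every prime divisor computing $\delta$ is dreamy.
\end{cor}

\begin{proof}
Fix $\varepsilon>0$, and let $F_m$ attain the minimum in \eqref{eq:deltam}. For large $m\in2r\bN$, it is dreamy by Lemma \ref{lem:dreamy}, and $A(F_m)/S(F_m)\leq(1+\varepsilon)\delta_m$ by Theorem \ref{thm:BJ} (2). Since $\delta_m\to\delta$, the first assertion follows. If $F$ computes $\delta$, then $A(F)-\delta_mS_m(F)\to0$, so Lemma \ref{lem:dreamy} applies to $F$ as well.
\end{proof}

\subsection{Stability threshold of the central fiber}\label{ss:central}

In this subsection $\cX$ is special. To an eigenbasis $(\sigma_j)$ of $\cR_m$ we attach the invariant divisor $\cD:=\frac1{mN_m}\sum_j\{\sigma_j=0\}$, which we call an \emph{$m$-eigenbasis divisor}. Away from $\cX_0$ it equals $D\times\bG_m$ for an $m$-basis type divisor $D$ on $X$. Its restriction $\cD_0$ to $\cX_0$ is an $m$-basis type divisor of $(\cX_0,\Dz)$.

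\begin{lem}\label{lem:uniform}
Given $\varepsilon>0$, there is $m_0$ such that $w(\cD)\leq(1+\varepsilon)S_\cX(w)$ for all vertical valuations $w$ and all $m$-eigenbasis divisors $\cD$ with $m\geq m_0$.
\end{lem}

\begin{proof}
Let $\cG^\lambda H^0(\cX_0,m\cL_0)$ be spanned by the restrictions of the eigensections $\sigma\in\cR_m$ with $w(\sigma)\geq\lambda$. If $\sigma=t^{-p}s$ has non-zero restriction, then $w_0(\sigma)=0$, and \eqref{eq:order} gives
\[
w(\sigma)=v(s)-v_0(s)+m\,h(w)\leq v(s)+m\,h(w).
\]
As $\cF_v$ is linearly bounded, $\cG$ is a linearly bounded filtration of the section ring of $\cX_0$.

We claim that $S_m(\cG)=S_{\cX,m}(w)$. Restricting eigenbases to $\cX_0$ gives ``$\geq$''. For ``$\leq$'', build a basis compatible with $\cG$ from the above spanning sets, starting with the smallest subspace. It is the restriction of an eigenbasis $(\sigma_j)$ with $w(\sigma_j)\geq\ord_\cG(\sigma_j|_{\cX_0})$, which proves the claim. Since $w(\cD)\leq S_{\cX,m}(w)$, the lemma follows from Theorem \ref{thm:BJ} (2) for the log Fano pair $(\cX_0,\Dz)$.
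\end{proof}

\begin{lem}\label{lem:degenerate}
With $\cD$ running through the $m$-eigenbasis divisors, we have
\[
\delta_m(\cX_0,\Dz)=\min_{\cD}\lct(\cX_0,\Dz;\cD_0)\leq\delta_m(X,\Delta).
\]
\end{lem}

\begin{proof}
We begin with the inequality. Let $F$ attain the minimum in \eqref{eq:deltam}. A basis of $R_m$ compatible with $\cF_\cX$ and $\cF_{\ord_F}$ gives an eigenbasis divisor $\cD$ with $\lct(X,\Delta;D)=\delta_m$. Suppose that $(\cX_0,\Dz+c\cD_0)$ is klt. By \eqref{eq:adj}, the pair $(\cX,\Dtc+c\cD+\cX_0)$ is plt in a neighborhood of $\cX_0$. By properness this neighborhood contains another fiber, so $(X,\Delta+cD)$ is klt and $c<\delta_m$. Hence $\lct(\cX_0,\Dz;\cD_0)\leq\delta_m$.

Now apply this inequality to $(\cX_0,\Dz;\cL_0)\times\bA^1$ with the diagonal action, which is a special test configuration of $(\cX_0,\Dz)$. We obtain a basis of $H^0(\cX_0,m\cL_0)$ that consists of eigenvectors and whose basis type divisor has log canonical threshold at most, hence equal to, $\delta_m(\cX_0,\Dz)$. This basis lifts to an eigenbasis of $\cR_m$, and the equality follows.
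\end{proof}

\begin{prop}\label{prop:preserve}
If $\delta\leq1$ and $v_0$ computes $\delta$, then $\delta(\cX_0,\Dz)=\delta$.
\end{prop}

\begin{proof}
Letting $m\to\infty$ in Lemma \ref{lem:degenerate} gives $\delta(\cX_0,\Dz)\leq\delta$. Conversely, fix a rational number $0<c<\delta$ and choose $\varepsilon>0$ with $c(1+\varepsilon)<\delta$. Let $m$ be so large that $c<\delta_m$ and Lemma \ref{lem:uniform} applies, and let $\cD$ be any $m$-eigenbasis divisor. Then $(X,\Delta+cD)$ is klt. For every vertical valuation $w\neq w_0$, Lemma \ref{lem:positive} and \eqref{eq:key} give
\[
c\,w(\cD)\leq c(1+\varepsilon)S_\cX(w)<\delta S_\cX(w)\leq A_{\cX,\Dtc+\cX_0}(w).
\]
Taking an equivariant log resolution as in Corollary \ref{cor:special}, we see that $(\cX,\Dtc+c\cD+\cX_0)$ is plt. By \eqref{eq:adj}, $(\cX_0,\Dz+c\cD_0)$ is klt. Lemma \ref{lem:degenerate} now yields $\delta_m(\cX_0,\Dz)\geq c$. Let $m\to\infty$, and then $c\to\delta$.
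\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

By Corollary \ref{cor:lower}, the infimum in \eqref{eq:main} is at least $\delta-1$ for every log Fano pair. Suppose that $\delta\leq1$. For a dreamy divisor $F$, Lemma \ref{lem:rees} and \eqref{eq:integral} give
\begin{equation}\label{eq:ratio}
\frac{\Fut(\cX_F)}{\mnorm{\cX_F}}=\frac{A(F)}{S(F)}-1.
\end{equation}
Together with Corollary \ref{cor:dreamy}, this proves \eqref{eq:main}. Uniform K-stability means that the infimum in \eqref{eq:main} is positive, so we have also shown that it fails exactly when $\delta\leq1$.

Let $\cX$ be a minimizer in \eqref{eq:main}. By Corollary \ref{cor:lower}, $\cX_0$ is integral and $v_0=c\ord_F$ for some $c>0$ and some prime divisor $F$ computing $\delta$. By Corollary \ref{cor:special}, $\cX$ is special. This proves (2). Proposition \ref{prop:preserve} gives $\delta(\cX_0,\Dz)=\delta$, and $\delta=1+\Fut(\cX)/\mnorm{\cX}$ is rational by \eqref{eq:defs}. This proves (3).

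Finally, let $F$ be a prime divisor computing $\delta$. It is dreamy by Corollary \ref{cor:dreamy}. The non-trivial test configuration $\cX_F$ is a minimizer by \eqref{eq:ratio}, and so it is special by (2). This proves (1). \qed

\end{document}
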